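\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\shO}{\mathcal O}
\newcommand{\shL}{\mathcal L}
\newcommand{\mc}{\mathcal}
\newcommand{\zz}{\mathfrak z}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
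\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}

\title[GIT stability of marked maps]{GIT stability of marked maps in every Lie type and every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Weinreich showed that GIT stability of a linear self-map of $\PP^N$ with marked points can be tested on three types of flags, and asked for an analogue in other Lie types. We prove one for every simple group, in every characteristic, with markings in arbitrary flag varieties. The test flags are read off the extended Dynkin diagram. We show that, given enough markings, no test flag can be omitted. For self-maps of $\PP^N$ we go further and reduce the test to finitely many flags, which come from the facets of an explicit polyhedron. This describes stability of marked linear maps, and of marked morphisms of every degree, relative to every ample sheaf. For linear maps, we determine exactly which sheaves have stable points and which have strictly semistable points.
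\end{abstract}

\section{Introduction}

In this paper, we find optimal stability tests, in the sense of geometric invariant theory (GIT), for two generalizations of a linear map with marked points. The first is an element of a Lie algebra with marked flags. The second is a degree $d$ self-map of $\PP^N$ with marked points.

Throughout, $k$ is an algebraically closed field of any characteristic, and $N,n\ge1$. We write $[n]=\{1,\dots,n\}$. Given weights $\bm m=(m_1,\dots,m_n)$, we put $m(S)=\sum_{i\in S}m_i$ and $|\bm m|=m([n])$.

Our starting point is a theorem of Weinreich \cite[Theorems 1.3 and 4.4]{Wei}. Let $\SL_{N+1}$ act on $\PP(\Mat_{N+1})\times(\PP^N)^n$, with the sheaf $\shO(q,\bm m)$. Then $(T,v_1,\dots,v_n)$ is semistable if and only if
\begin{equation}\label{eq_wei}
\sum_{t=1}^{\gamma}\Bigl(m(\{i: v_i\in H_t\})-\frac{|\bm m|}{N+1}\dim H_t\Bigr)\le 0,\ q,\ -q
\end{equation}
for the flags $0=H_0\subsetneq H_1\subsetneq\dots\subsetneq H_{\gamma+1}=k^{N+1}$ of Types I, II, III respectively. A Type I flag is an invariant subspace $H_1$ such that $T$ is nonzero on $H_1\oplus k^{N+1}/H_1$. For Types II and III, the map $T$ moves each $H_t$ exactly one step up, or exactly one step down, the flag. Weinreich asks whether this extends to other Lie types \cite[Question 1.10(1)]{Wei}. We study that question in the following setting.

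\begin{defn}
Let $G$ be a simply connected simple algebraic group of rank $r$ with root system $\Phi$. A finite-dimensional representation $W$ is \emph{of adjoint type} if its set of weights is $\Phi\cup\{0\}$. Given proper parabolic subgroups $P_1,\dots,P_n$, we let $G$ act diagonally on
\[
\mc X=\PP(W)\times G/P_1\times\dots\times G/P_n .
\]
Its ample sheaves are $\shL=\shO(q)\boxtimes\shL_{\nu_1}\boxtimes\dots\boxtimes\shL_{\nu_n}$, with $q\geq1$ and $\nu_i$ an ample weight for $G/P_i$. We write its points as $(T,y)=(T,y_1,\dots,y_n)$.
\end{defn}

Examples are the Lie algebra of $G$, the Lie algebra of any reductive group with derived group $G$ (such as $\Mat_{N+1}$), and direct sums of these.

The role of flags is played by \emph{weighted flags}, the filtrations defined by real cocharacters $\lambda$ of $G$; see Section~\ref{sec_prelim}. We write $\mu(T,\lambda)$ for the lowest $\lambda$-weight occurring in $T$, and $\ini_\lambda T$ for the component of that weight. The left side of \eqref{eq_wei} becomes
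\[
\Omega(y,\lambda)=\sum_{i=1}^n\mu(y_i,\lambda),
\]
where $y_i$ is placed in projective space by $\shL_{\nu_i}$. Let $Z(\lambda)$ be the connected center of the centralizer of $\lambda$.

\begin{defn}\label{def_types}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots and let $-\alpha_0$ be the highest root. Let $h_0=1,h_1,\dots,h_r$ be the marks, so that $\sum h_j\alpha_j=0$. A pair $(i,J)$, with $0\le i\le r$ and $\emptyset\ne J\subseteq\{0,\dots,r\}\smallsetminus\{i\}$, is \emph{admissible} if
\[
h_i\ \text{ divides }\ 1+\sum_{j\in J}h_j .
\]
It determines a rational cocharacter $\lambda_{i,J}$ by $\pr{\alpha_j}{\lambda_{i,J}}=1$ for $j\in J$ and $\pr{\alpha_j}{\lambda_{i,J}}=0$ for $j\notin J\cup\{i\}$. Relative to $T\in\PP(W)$, a weighted flag $\lambda$ is of
\begin{itemize}
\item \emph{Type I} if it is conjugate to a fundamental coweight and $\mu(T,\lambda)=0$;
\item \emph{Type II} if it is conjugate to some $\lambda_{i,J}$, $\mu(T,\lambda)=-1$, and $\ini_\lambda T$ is full;
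\item \emph{Type III} if it is conjugate to some $\lambda_{i,J}$, $\mu(T,\lambda)=1$, and $\ini_\lambda T$ is full.
\end{itemize}
Here $\ini_\lambda T$ is \emph{full} if it has a nonzero component in each weight space of $Z(\lambda)$ on which $\lambda$ has weight $\mu(T,\lambda)$. There are $\#J$ such weight spaces.
\end{defn}

Our main theorem says that these flags suffice, and that every one of them is needed. Let $e_P$ be the number of torus-fixed points of $G/P$. We say that there are \emph{enough markings} if all $P_i$ equal one parabolic $P$, and either $n\ge e_P+r-1$, or $P$ is a Borel subgroup and $n\ge3$.

\begin{thm}\label{thm_main}
Let $W$ be of adjoint type.
\begin{itemize}
\item[(a)] A point $(T,y)\in\mc X$ is semistable relative to $\shL$ if and only if, for every weighted flag $\lambda$ of Type I, II, or III relative to $T$,
\begin{equation}\label{eq_main}
\Omega(y,\lambda)\le
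\begin{cases}
0&\text{if $\lambda$ is of Type I,}\\
q&\text{if $\lambda$ is of Type II,}\\
-q&\text{if $\lambda$ is of Type III.}
\end{cases}
\end{equation}
\item[(b)] The point is stable if and only if all these inequalities are strict.
\item[(c)] Suppose there are enough markings. For every $T$ and every flag $\lambda$ of Type I, II, or III relative to $T$, there exist $y$ and an ample $\shL$ such that \eqref{eq_main} fails for $\lambda$ and holds strictly for every other flag of these types. Every $\lambda_{i,J}$ is of Type II for some $T$ and of Type III for some $T$.
\end{itemize}
\end{thm}

\begin{example}
In type $A$ all marks are $1$, and every $\lambda_{i,J}$ is conjugate to a sum of distinct fundamental coweights. Such a sum is an ordinary flag with consecutive integer weights. For marked points in $\PP^N$, parts (a) and (b) are Weinreich's theorem. Part (c) shows that none of his flags is superfluous when $n\ge 2N$.
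\end{example}

\begin{example}
Outside type $A$ some mark $h_i$ equals $2$. Then $(i,\{0\})$ is admissible, and $\lambda_{i,\{0\}}$ is not in the coweight lattice. By (c), the literal analogue of \eqref{eq_wei}, which uses only sums of distinct fundamental coweights, is therefore false in every type except $A$. For instance, take $G=\Sp_4$ with points marked in $\PP^3$. Give the flag $H\subset H^\perp\subset k^4$, with $\dim H=1$, the weights $\frac12,0,-\frac12$. It is of Type II when $TH\not\subseteq H^\perp$, so that $T$ moves $H$ up \emph{two} steps. It imposes
\[
m(\{i:v_i\in H\})-m(\{i:v_i\notin H^\perp\})\le 2q .
\]
\end{example}

\begin{example}\label{ex_table}
The number of conjugacy classes of the $\lambda_{i,J}$ is as follows (Corollary~\ref{cor_count}).
\[
\begin{array}{cccccccc}
\toprule
A_r&B_r,\ C_r&D_r&G_2&F_4&E_6&E_7&E_8\\
\midrule
2^r-1&(r+3)2^{r-2}-1&(r+5)2^{r-3}-1&6&40&102&281&900\\
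\bottomrule
\end{array}
\]
\end{example}

The flags in Theorem~\ref{thm_main} depend only on $T$, and they usually move in positive-dimensional families. For maps of $\PP^N$ we can do better by letting the flags depend on the marked points too. Let $V=k^{N+1}$, let $W_d$ be the space of homogeneous polynomial maps $V\to V$ of degree $d\ge1$, and let $\SL_{N+1}$ act on
\[
\mc X_{N,d,n}=\PP(W_d)\times(\PP^N)^n
\]
by conjugation on the first factor. For $x=(f,v_1,\dots,v_n)$, we fix lifts of $f$ and the $v_i$.

\begin{defn}
\emph{Words} and their \emph{values} at $x$ are defined recursively. Each symbol $i\in[n]$ is a word, with value $v_i$. Each multiset $\tau$ of $d$ words is a word. If $\tau$ consists of distinct words $\tau_1,\dots,\tau_s$ with multiplicities $e_1,\dots,e_s$, then $\tau(x)$ is the coefficient of $z_1^{e_1}\cdots z_s^{e_s}$ in $f(\sum z_l\tau_l(x))$. The \emph{degree} $\deg\tau=(\delta_1,\dots,\delta_n,j)$ records that $\tau$ uses the symbol $i$ exactly $\delta_i$ times and applies $f$ exactly $j$ times. Note that $|\bm\delta|=1+(d-1)j$.

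A \emph{Krylov basis} for $x$ is a set $\mc B$ of $N+1$ words whose values form a basis of $V$. Its degree is the sum of the degrees of its members. The \emph{Krylov polyhedron} $K(x)$ is the closed convex hull of the degrees of all Krylov bases. It lies in the hyperplane
\[
E=\{(\bm m,q)\in\R^{n+1}:|\bm m|-(d-1)q=N+1\}.
\]
\end{defn}

When $d=1$, the values of words are the vectors $T^jv_i$. If $\shL=\shO(q,\bm m)$ is ample and $|\bm m|>(d-1)q$, let $p(\shL)$ be the positive multiple of $(\bm m,q)$ that lies in $E$. This condition is automatic for $d=1$.

\begin{thm}\label{thm_krylov}
Let $x=(f,v)\in\mc X_{N,d,n}$ and let $\shL=\shO(q,\bm m)$ be ample.
\begin{itemize}
\item[(a)] Suppose $|\bm m|>(d-1)q$. Then $x$ is semistable if and only if $p(\shL)\in K(x)$, and stable if and only if $p(\shL)$ is in the interior of $K(x)$ in $E$.
\item[(b)] In this range, $x$ is (semi)stable if and only if it has a Krylov basis and passes the Hilbert--Mumford test on a finite list of weighted flags spanned by values of words. The list is independent of $\shL$, and its length is bounded in terms of $N,d,n$. If $x$ is stable for some sheaf in this range, then the essential flags of Definition~\ref{def_essential} suffice, and none of them can be omitted.
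\item[(c)] Suppose $|\bm m|\le(d-1)q$ and $f$ is a morphism. Then $x$ is semistable. It is stable unless $|\bm m|=(d-1)q$ and $x$ has no Krylov basis.
\end{itemize}
\end{thm}

Thus Theorem~\ref{thm_krylov} covers all linear maps and all morphisms, relative to all ample sheaves. For $d=1$ it gives a polynomial-time stability test (Remark~\ref{rem_algorithm}). It also tells us when the moduli space exists.

\begin{cor}\label{cor_nonempty}
\leavevmode
\begin{itemize}
\item[(a)] For $d=1$, there is a semistable point relative to $\shO(q,\bm m)$ if and only if
\[
q\ge q_0(\bm m):=\sum_{i=1}^n\sum_{j\ge1}\max\Bigl(0,\ m_i-\frac{j|\bm m|}{N+1}\Bigr).
\]
\item[(b)] Let $d\ge1$ and $m_1=\dots=m_n$. Let $j_0$ be the least total number of applications of $f$ in $N+1$ distinct words. There is a semistable point if and only if
\[
q/|\bm m|\ge j_0/(N+1+(d-1)j_0).
\]
\end{itemize}
In both cases, there is a stable point if and only if the inequality is strict.
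\end{cor}

For $d=n=1$ the threshold is $q/m_1=N/2$. This corrects \cite[Corollary 1.8]{Wei}, which asserts that $\shO(q,1,\dots,1)$ has stable points whenever $q\ge n$; there are none if $n=q=1$ and $N\ge2$. Our last theorem answers \cite[Question 1.10(5)]{Wei}, and it locates the walls relevant to \cite[Question 1.10(3)]{Wei}.

\begin{thm}\label{thm_walls}
Let $d=1$, and rescale $(\bm m,q)$ so that $|\bm m|=N+1$. The stable and semistable loci differ if and only if one of the following holds.
\begin{itemize}
\item[(i)] We have $q\ge q_0(\bm m)$, and $m(S)\in\Z$ for some nonempty $S\subsetneq[n]$.
\item[(ii)] There are $\gamma\ge1$, positive integers $r_0,\dots,r_\gamma$ with sum $N+1$, and $\bm a\in\{0,\dots,\gamma\}^n$ such that
\[
q+\sum_i a_im_i=\sum_t t\,r_t,\qquad m(S)\le\sum_{t=0}^\gamma\rho_t(S)\quad\text{for all }S\subseteq[n].
\]
Here $\rho_{-1}(S)=0$ and $\rho_t(S)=\min\bigl(r_t,\ \rho_{t-1}(S)+\#\{i\in S:a_i=t\}\bigr)$.
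\end{itemize}
\end{thm}

\begin{question}
The following cases are not settled here.
\begin{enumerate}
\item Which flags in Theorem~\ref{thm_main} are needed when there are too few markings for part (c)?
\item If $f$ is not a morphism and $|\bm m|\le(d-1)q$, our only test is Corollary~\ref{cor_resonant}, which may involve infinitely many flags. Is there an explicit finite test in this range? Is there one for general $G$?
\end{enumerate}
\end{question}

\subsection{Sketch of the proofs}
We call a weighted flag \emph{rigid} for a vector $w$ in any representation if it cannot be deformed, with the same underlying flag, while $\ini_\lambda w$ stays homogeneous. A convexity argument shows that rigid flags detect stability. To show that a given rigid flag $\lambda$ is needed, we build a configuration of markings that heavily penalizes all cocharacters outside $Z(\lambda)$, and then we perturb the sheaf. In adjoint type, rigid flags of Types II and III are vertices of alcoves, and this leads to the extended Dynkin diagram.

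For Theorem~\ref{thm_krylov}, we prescribe lower bounds for the weights of $f$ and the $v_i$. There is a smallest filtration satisfying these bounds, and it is spanned by values of words. The sum of its weights is the support function of $K(x)$.

\subsection{Relation to earlier work in GIT}
The convexity argument is dual to Weinreich's use of corner polyhedra. It is well known that finitely many conjugacy classes of one-parameter subgroups suffice to test stability; see \cite{GMMS} for algorithms. Rigidity is a pointwise form of the admissibility condition used by Ressayre \cite{Res} to find the facets of GIT cones, and the general theory of walls is due to Dolgachev--Hu \cite{DH} and Thaddeus \cite{Tha}. Our contributions in Theorem~\ref{thm_main} are the explicit classification and the necessity of each individual flag. The classification rests on Borel--de Siebenthal theory \cite{BdS}. The conditions $\mu(T,\lambda)\ge c$ define Hessenberg varieties in the sense of \cite{GKM}.

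\subsection{Relation to dynamical moduli spaces}
Doyle and Silverman \cite[Section 8]{DS} proved that, for $d\geq 2$, all marked morphisms are stable relative to suitably chosen sheaves, and they described stability partially in general. Theorem~\ref{thm_krylov}(c) overlaps with their result and is included for completeness. The new range is that of (a) and (b).

Krylov bases have a long history in control theory, where Byrnes and Hurt identified controllability with stability for the determinant character; see \cite{Bad}. Bases indexed by trees appear in Reineke's work on noncommutative Hilbert schemes \cite{Rei}, and nonassociative Hilbert schemes are studied in \cite{BM}. The polyhedron $K(x)$ is modeled on the matroid polytope of a point configuration \cite{GGMS}.

\subsection{Outline}
Section~\ref{sec_prelim} fixes notation. Section~\ref{sec_rigid} treats rigid flags in arbitrary representations. We prove Theorem~\ref{thm_main} in Section~\ref{sec_lie} and Theorem~\ref{thm_krylov} in Section~\ref{sec_maps}. Section~\ref{sec_app} contains the proofs of Corollary~\ref{cor_nonempty} and Theorem~\ref{thm_walls}.

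\section{Preliminaries}\label{sec_prelim}

We refer to \cite{Bor} for algebraic groups and \cite[Chapter 2]{MFK} for the numerical criterion. Fix a maximal torus and Borel subgroup $\Theta\subset B\subset G$. Let $U^-$ be the unipotent radical of the opposite Borel subgroup $B^-$, let $\mc W$ be the Weyl group, and let $x_\alpha$ parametrize the root subgroup of $\alpha$. Put $R=\Hom(\Gm,\Theta)\otimes\R$.

A \emph{real cocharacter} $\lambda$ is a $G$-conjugate of an element of $R$. It grades each representation, $W=\bigoplus_tW_t$. For $0\ne w\in W$ we set
\[
\mu(w,\lambda)=\min\{t:w_t\ne0\},\qquad \ini_\lambda w=w_{\mu(w,\lambda)},
\]
and we set $\mu(0,\lambda)=\infty$. The filtrations $W_{\ge t}$ make up the \emph{weighted flag} of $\lambda$. Their stabilizer is a parabolic subgroup $P(\lambda)$, with unipotent radical $U(\lambda)$. The cocharacters with the same weighted flag as $\lambda$ are its $U(\lambda)$-conjugates. We use the same letter for a cocharacter and its flag, since $\mu$ depends only on the flag. As $P(\lambda)\cap B^-$ contains a maximal torus, every weighted flag is represented by some $u\eta u^{-1}$ with $u\in U^-$ and $\eta\in R$.

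In this section and the next, $W$ is an arbitrary finite-dimensional representation. For $x=(w,y)\in\PP(W)\times\prod G/P_i$, put
\[
\mu^{\shL}(x,\lambda)=q\mu(w,\lambda)+\Omega(y,\lambda).
\]

\begin{thm}[Hilbert--Mumford]
The point $x$ is semistable if and only if $\mu^\shL(x,\lambda)\le0$ for all rational $\lambda\ne0$. It is stable if and only if these inequalities are strict.
\end{thm}

If $x$ is semistable, $\lambda$ is rational and $\mu^\shL(x,\lambda)=0$, then the \emph{limit} $(\ini_\lambda w,\ini_\lambda y_1,\dots,\ini_\lambda y_n)$ is also semistable. Indeed, an invariant section takes the same value at the natural lifts of both points.

An ample weight $\nu$ embeds $G/P$ as the highest weight orbit in the projectivized Weyl module of $\nu$. The $\Theta$-fixed points are the lines $[b_\chi]$ spanned by the extremal weight vectors, $\chi\in\mc W\nu$. A vector in $Bb_\chi$ is a nonzero multiple of $b_\chi$ plus terms of higher weight. Hence, as in \cite{BS},
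\begin{equation}\label{eq_bruhat}
\mu(y,\eta)=\pr\chi\eta\qquad\text{for $y\in B[b_\chi]$ and dominant $\eta\in R$.}
\end{equation}
By the Bruhat decomposition, $\Omega(y,\cdot)$ is therefore linear on the dominant chamber. It is also linear in $\bm\nu=(\nu_1,\dots,\nu_n)$, so we may define $\Omega_{\bm\nu}$ for any tuple of rational characters of the $P_i$. Both $\Omega_{\bm\nu}(y,\cdot)$ and $\mu(w,\cdot)$ take finitely many values on each conjugacy class of cocharacters.

\begin{lemma}\label{lem_cell}
Let $\eta\in R$ and $u\in U^-$. Write $u=u'u''$ with $u'\in U^-\cap P(\eta)$ and $u''\in U^-\cap U(-\eta)$. Then $\mu(ub_\chi,\eta)\le\pr\chi\eta$, with equality if and only if $u''b_\chi=b_\chi$.
\end{lemma}

\begin{proof}
We have $\mu(ub_\chi,\eta)=\mu(u''b_\chi,\eta)$, and all $\eta$-weights of $u''b_\chi-b_\chi$ are less than $\pr\chi\eta$.
\end{proof}

\section{Rigid flags and stability}\label{sec_rigid}

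In this section, we identify the smallest set of flags that detects stability of $(w,y)$ for a fixed $w$ and varying $y$ and $\shL$. Write $\zz(\lambda)$ for the space of real cocharacters of $Z(\lambda)$. For $\lambda\in R$, it is the common kernel of the roots vanishing on $\lambda$.

\begin{defn}
A real cocharacter $\lambda\ne0$ is \emph{rigid} for $w$ if the only $\xi\in\zz(\lambda)$ for which $\ini_\lambda w$ is homogeneous are the multiples of $\lambda$.
\end{defn}

Rigidity depends only on the weighted flag, because $\ini_{u\lambda u^{-1}}w=u\ini_\lambda w$ for $u\in U(\lambda)$. If $\lambda\in R$ is rigid, then the line $\R\lambda$ is cut out by roots and differences of weights of $W$. So, up to positive scaling, rigid flags are rational and lie in finitely many conjugacy classes, which depend only on $W$.

\begin{prop}\label{prop_suffice}
Let $x=(w,y)$. If $\mu^\shL(x,\lambda)>0$ for some real cocharacter $\lambda\ne0$, then the same holds for some $\lambda$ that is rigid for $w$. The same is true with $\ge$ in place of $>$. Hence (semi)stability can be tested on rigid flags, or equivalently on all real cocharacters.
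\end{prop}

\begin{proof}
After translating $x$, we may assume that $\lambda\in R$ is dominant. Choose a $\Theta$-weight $\chi$ of $\ini_\lambda w$, and let
\[
C=\{\eta\in R\text{ dominant}:\pr{\chi'-\chi}{\eta}\ge0\text{ for all $\Theta$-weights $\chi'$ of }w\}.
\]
This is a pointed polyhedral cone containing $\lambda$, and $\mu^\shL(x,\cdot)$ is linear on it. So it is enough to show that a generator $\eta$ of an extremal ray of $C$ is rigid.

Suppose that $\ini_\eta w$ is homogeneous for $\xi\in\zz(\eta)$. Since $\eta\in C$, the character $\chi$ is a weight of $\ini_\eta w$. The defining forms of $C$ that vanish at $\eta$ are thus simple roots vanishing on $\eta$, or differences of weights of $\ini_\eta w$. All of them vanish at $\xi$. So $\eta\pm\varepsilon\xi\in C$ for small $\varepsilon$, and extremality gives $\xi\in\R\eta$.
\end{proof}

The next proposition is the converse.

\begin{prop}\label{prop_isolate}
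Suppose there are enough markings. Let $\lambda$ be rigid for $w$, and let $\mc S$ be a set of nonzero weighted flags lying in finitely many conjugacy classes. There exist $y$ and an ample $\shL$ such that $\mu^\shL((w,y),\lambda)>0$, while $\mu^\shL((w,y),\eta)<0$ for every $\eta\in\mc S$ that is not a positive multiple of $\lambda$.
\end{prop}

\begin{proof}
We may assume that $\lambda\in R$ is dominant. Put $\zz=\zz(\lambda)$, and let $\Delta_0$ be the set of simple roots vanishing on $\lambda$, so $\#\Delta_0\le r-1$. We first construct $y$, tuples $\bm\nu^0,\bm\nu^1$ of rational characters, and a set $\mc C$ with $\zz\subseteq\mc C\subseteq R$, such that:
\begin{enumerate}
\item $\Omega_{\bm\nu^0}(y,\eta)\le0$ for all $\eta$, with equality exactly on the flags of elements of $\mc C$;
\item $\Omega_{\bm\nu^1}(y,\eta)\le0$ for $\eta\in\mc C$, with equality exactly on $\zz$;
\item $M\bm\nu^0+\bm\nu^1$ is ample for all large $M$;
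\item every rational linear form on $\zz$ equals $\Omega_{\bm\nu}(y,\cdot)$ for some $\bm\nu$.
\end{enumerate}

\emph{The case $P=B$, $n\ge3$.} Let $\rho$ be the half-sum of the positive roots, and let $u_0=\prod_{\alpha\in\Delta_0}x_{-\alpha}(1)$, in any order. Put
\[
y_1=[b_\rho],\qquad y_2=[b_{-\rho}],\qquad y_3=\dots=y_n=u_0y_1,
\]
\[
\bm\nu^0=(\rho,(n-1)\rho,\rho,\dots,\rho),\qquad \bm\nu^1=\Bigl(\sum_{\alpha\in\Delta_0}\alpha,0,\dots,0\Bigr).
\]
Consider a flag $u\eta u^{-1}$ with $u\in U^-$ and $\eta\in R$. Since $U^-$ fixes $y_2$, that point contributes $-(n-1)\pr\rho\eta$ to $\Omega_{\bm\nu^0}$. By Lemma~\ref{lem_cell}, each other point contributes at most $\pr\rho\eta$. So $\Omega_{\bm\nu^0}\le0$.

The stabilizer of $y_1$ in $U^-$ is trivial. Hence equality holds if and only if $u^{-1}$ and $u^{-1}u_0$ both lie in $P(\eta)$. The first condition says that our flag is the flag of $\eta$. The second then says that $u_0\in P(\eta)$. Since $\Delta_0$ consists of simple roots, this means that $\eta$ lies in
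\[
\mc C=\{\eta\in R:\pr\alpha\eta\le0\text{ for all }\alpha\in\Delta_0\}.
\]
This proves (1). For any character $\zeta$ and any $\eta\in R$, we have $\Omega_{(\zeta,0,\dots,0)}(y,\eta)=\pr\zeta\eta$. This proves (2) and (4), and (3) is clear.

\emph{The case $n\ge e_P+r-1$.} Fix an ample weight $\nu$ for $G/P$. Since $G$ is simple, $\mc W\nu$ spans $R^*$ and has sum zero. Mark all the points $[b_\chi]$, $\chi\in\mc W\nu$. For each $\alpha\in\Delta_0$, choose $\chi_\alpha\in\mc W\nu$ with $\pr{\chi_\alpha}{\alpha^\vee}>0$, and mark $z_\alpha=x_{-\alpha}(1)[b_{\chi_\alpha}]$. Any surplus markings are placed at $[b_\nu]$ and share its weight equally.

Let $\bm\nu^0$ give weight $\nu$ to each $[b_\chi]$ and weight $0$ to each $z_\alpha$. By Lemma~\ref{lem_cell}, applied to $u^{-1}=u'u''$, we have
\[
\Omega_{\bm\nu^0}(y,u\eta u^{-1})\le\sum_\chi\pr\chi\eta=0,
\]
with equality if and only if $u''$ fixes every $b_\chi$. The elements of $U^-$ fixing every $b_\chi$ form a closed $\Theta$-stable subgroup. Such a subgroup is the product of the root subgroups that it contains \cite[14.4]{Bor}. But $x_\beta(1)$ moves $b_\chi$ when $\pr\chi{\beta^\vee}<0$, and such a $\chi$ exists for each root $\beta$. So equality means $u''=1$, that is, $u\in P(\eta)$. This proves (1) with $\mc C=R$.

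Let $\bm\nu^1$ be the sum over $\alpha\in\Delta_0$ of the tuple with weight $2\nu$ at $z_\alpha$ and weight $-\nu$ at each of $[b_{\chi_\alpha}]$ and $[b_{s_\alpha\chi_\alpha}]$. The $\Theta$-weights of $z_\alpha$ lie on the segment from $\chi_\alpha$ to $s_\alpha\chi_\alpha$ and include both ends. Hence, for $\eta\in R$,
\[
\Omega_{\bm\nu^1}(y,\eta)=-\sum_{\alpha\in\Delta_0}\pr{\chi_\alpha}{\alpha^\vee}\,|\pr\alpha\eta| .
\]
This gives (2). Property (3) is clear, and (4) holds because $\mc W\nu$ spans $R^*$.

\emph{Choice of the sheaf.} Each $\Omega_{\bm\nu}(y,\cdot)$ takes finitely many values on $\mc S$. So for large $M$, the tuple $\bm\nu^*=M\bm\nu^0+\bm\nu^1$ is ample, and $\Omega_{\bm\nu^*}(y,\cdot)$ is zero on $\zz$ and negative on all members of $\mc S$ not represented in $\zz$.

Let $\bar\chi$ be the average of the $\Theta$-weights of $\ini_\lambda w$. For $\eta\in\zz$ we have $\mu(w,\eta)\le\pr{\bar\chi}\eta$. Equality holds at $\eta=\lambda$, and by rigidity the inequality is strict for $\eta\notin\R\lambda$. Choose a character $\zeta$ with $\pr\zeta\lambda>0$ and a small rational $\varepsilon>0$. By (4), there is $\bm\nu'$ with $\Omega_{\bm\nu'}(y,\cdot)=\varepsilon\zeta-\bar\chi$ on $\zz$. The function
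\[
\mu(w,\cdot)+\Omega_{\bm\nu'}(y,\cdot)
\]
is positive at $\lambda$ and negative at all negative multiples of $\lambda$. For small $\varepsilon$, it is also negative at the finitely many elements of $\zz\smallsetminus\R\lambda$ that represent members of $\mc S$. Now take $q=1$ and $\bm\nu=M'\bm\nu^*+\bm\nu'$ with $M'$ large, and clear denominators.
\end{proof}

Consequently, given enough markings, any test set for $w$ that lies in finitely many conjugacy classes and works for all $y$ and $\shL$ contains a positive multiple of each rigid flag.

\subsection{First application: maps of degree $d$}
For $G=\SL(V)$ it is convenient to use real cocharacters of $\GL(V)$. Such a $\lambda$ is a real grading of $V$, and its flag is the filtration $V_{\geq t}$. Let $\tr\lambda$ be the sum of its weights, with multiplicity. Adding a scalar $s$ to $\lambda$ adds $s$ to $\mu(v_i,\lambda)$ and $(1-d)s$ to $\mu(f,\lambda)$. So the numerical invariant of the trace-zero part of $\lambda$ is
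\begin{equation}\label{eq_gl}
\mu^\shL(x,\lambda)=q\mu(f,\lambda)+\sum_im_i\mu(v_i,\lambda)-\frac{|\bm m|-(d-1)q}{N+1}\tr\lambda .
\end{equation}

Let $d\ge2$. We can then shift $\lambda$ uniquely so that $\mu(f,\lambda)=0$. Each monomial of $\ini_\lambda f$ gives a \emph{resonance} $t=t_1+\dots+t_d$, where $t$ is the weight of its output and $t_1,\dots,t_d$ are the weights of its inputs. Regard these as linear equations in the distinct weights of $\lambda$. Call a nonscalar $\lambda$ with $\mu(f,\lambda)=0$ \emph{resonant} if their solution space is a line.

\begin{cor}\label{cor_resonant}
Let $d\ge2$ and let $\shO(q,\bm m)$ be any ample sheaf. Then $(f,v)$ is semistable if and only if
\[
\sum_im_i\mu(v_i,\lambda)\le\frac{|\bm m|-(d-1)q}{N+1}\tr\lambda
\]
for all resonant $\lambda$, and stable if and only if these inequalities are strict. If $n\ge2N$, then no resonant flag, up to positive scaling, can be omitted from this test.
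\end{cor}

\begin{proof}
Since $d\ne1$, taking the trace-zero part is an isomorphism from the solution space of the resonances to the space of $\xi\in\zz(\lambda)$ for which $\ini_\lambda f$ is homogeneous. So resonant means rigid. Apply Propositions~\ref{prop_suffice} and~\ref{prop_isolate}.
\end{proof}

For example, the weights $(d^N,\dots,d,1)$ are resonant for $f=(X_1^d,\dots,X_N^d,0)$ in coordinates $X_0,\dots,X_N$. So, unlike in degree $1$, exponentially large weights cannot be avoided.

\section{Lie algebras with marked flags}\label{sec_lie}

In this section, $W$ is of adjoint type. We classify the rigid flags and prove Theorem~\ref{thm_main}.

Let $Q^\vee\subseteq\Lambda\subset R$ be the coroot and coweight lattices. For $\lambda\in R$, put
\[
\Phi_t(\lambda)=\{\alpha\in\Phi:\pr\alpha\lambda=t\},\qquad \Psi(\lambda)=\{\alpha\in\Phi:\pr\alpha\lambda\in\Z\}.
\]
The vertices of the fundamental alcove are $\pi_0=0$ and $\pi_i=\omega_i^\vee/h_i$. We use the following standard facts \cite{BdS}, \cite[Chapters V and VI]{Bou}.
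\begin{itemize}
\item The closed alcove is a strict fundamental domain for $\mc W$ on $R/Q^\vee$. Its vertices are its only points $\lambda$ with $\Psi(\lambda)$ of rank $r$.
\item The root system $\Psi(\pi_i)$ has base $\Pi_i=\{\alpha_j:0\le j\le r,\ j\ne i\}$. Its Weyl group is the stabilizer in $\mc W$ of $\pi_i+Q^\vee$.
\item The group $\mc W$ acts trivially on $\Lambda/Q^\vee$.
\end{itemize}

\begin{lemma}\label{lem_vertex}
Suppose $\Psi(\lambda)$ has rank $r$. There are exactly $[\Lambda:Q^\vee]$ pairs $(i,\lambda')$ such that $\lambda'\in\mc W\lambda\cap(\pi_i+\Lambda)$ and $\lambda'$ is dominant for $\Pi_i$.
\end{lemma}

\begin{proof}
Fix a coset $\kappa\in\Lambda/Q^\vee$. The image of $\mc W\lambda-\kappa$ in $R/Q^\vee$ is a single $\mc W$-orbit, and it contains exactly one vertex $\pi_i$. The set $\mc W\lambda\cap(\pi_i+\kappa)$ is then a single orbit of the Weyl group of $\Psi(\pi_i)$. So it has exactly one $\Pi_i$-dominant element. Thus each coset contributes exactly one pair.
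\end{proof}

A point $\lambda$ lies in $\pi_i+\Lambda$ if and only if $\pr{\alpha_j}\lambda\in\Z$ for $j\neq i$ and $\pr{\alpha_i}\lambda\equiv1/h_i\pmod\Z$. Since $\pr{\alpha_i}{\lambda_{i,J}}=-\sum_{j\in J}h_j/h_i$, admissibility of $(i,J)$ says precisely that $\lambda_{i,J}\in\pi_i+\Lambda$.

\begin{prop}\label{prop_classify}
A weighted flag is rigid for $T$ if and only if it is a positive multiple of a flag of Type I, II, or III relative to $T$.
\end{prop}

\begin{proof}
We may assume $0\ne\lambda\in R$. Put $c=\mu(T,\lambda)$, and let $A$ be the set of $\Theta$-weights of $\ini_\lambda T$.

Suppose $c=0$. Then $A\subseteq\Phi_0(\lambda)\cup\{0\}$, so $\ini_\lambda T$ is homogeneous for every $\xi\in\zz(\lambda)$. Thus $\lambda$ is rigid if and only if $\dim\zz(\lambda)=1$. This means that $\lambda$ is conjugate to a positive multiple of a fundamental coweight.

Suppose $c\ne0$, and rescale so that $c=\pm1$. Then $A\subseteq\Phi_c(\lambda)$. If $\xi\in\zz(\lambda)$ has the constant value $s$ on $A$, then $\xi-sc\lambda$ vanishes on $\Phi_0(\lambda)\cup A$. Since $\lambda$ does not vanish on $A$, it follows that
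\begin{equation}\label{eq_span}
\lambda\text{ is rigid}\iff\Phi_0(\lambda)\cup A\text{ spans }R^* .
\end{equation}

Assume that $\Phi_0(\lambda)\cup\Phi_c(\lambda)$ spans $R^*$. Then $\Psi(\lambda)$ has rank $r$. By Lemma~\ref{lem_vertex}, we may take $\lambda\in\pi_i+\Lambda$ to be dominant for the base $\Pi_i$ of $\Psi(\lambda)$. The labels $\pr{\alpha_j}\lambda$, $j\ne i$, are nonnegative integers. The coefficients of a root of $\Psi(\lambda)$ in this base all have the same sign. So a root in $\Phi_0(\lambda)\cup\Phi_c(\lambda)$ involves no $\alpha_j$ with label at least $2$. By the spanning assumption, all labels are therefore $0$ or $1$. Hence $\lambda=\lambda_{i,J}$ for an admissible pair $(i,J)$.

Finally, let $\lambda=\lambda_{i,J}$ for any admissible pair. By the same sign argument, the roots $\alpha_j$ with $j\notin J\cup\{i\}$ span the same space as $\Phi_0(\lambda)$. So the $\alpha_j$ with $j\in J$ restrict to a basis of $\zz(\lambda)^*$. Moreover, each root in $\Phi_c(\lambda)$ restricts to $c\alpha_j$ for a unique $j\in J$. Thus \eqref{eq_span} holds if and only if every $j\in J$ arises from an element of $A$, that is, if and only if $\ini_\lambda T$ is full.
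\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For a flag of Type I, II, or III, the inequality $\mu^\shL(x,\lambda)\le0$ is \eqref{eq_main}. So (a) and (b) follow from Propositions~\ref{prop_suffice} and~\ref{prop_classify}.

For (c), apply Proposition~\ref{prop_isolate} to the set $\mc S$ of all flags of these types relative to $T$. No two of them are positive multiples of each other, by the normalizations in Definition~\ref{def_types}. Lastly, choose nonzero vectors $T_{\pm\alpha_j}\in W$ of weights $\pm\alpha_j$. Then $\lambda_{i,J}$ is of Type II for $\sum_{j\in J}T_{-\alpha_j}$ and of Type III for $\sum_{j\in J}T_{\alpha_j}$.
\end{proof}

\begin{cor}\label{cor_count}
The number of conjugacy classes of the $\lambda_{i,J}$ is the number of admissible pairs divided by $[\Lambda:Q^\vee]$.
\end{cor}

\begin{proof}
If $\lambda=\lambda_{i,J}$, then $\Phi_0(\lambda)\cup\Phi_1(\lambda)$ spans $R^*$, and the same holds for all $\mc W$-conjugates of $\lambda$. By the proof of Proposition~\ref{prop_classify}, the pairs in Lemma~\ref{lem_vertex} are then exactly the $(i',\lambda_{i',J'})$ with $(i',J')$ admissible and $\lambda_{i',J'}\in\mc W\lambda$.
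\end{proof}

A node of mark $1$ contributes $2^r-1$ admissible pairs, and a node of mark $2$ contributes $2^{r-1}$. This gives the classical entries of Example~\ref{ex_table}. The exceptional entries are counts of subset sums. For $E_8$, the nodes of marks $1,\dots,6$ contribute $255,256,168,128,51,42$ pairs, respectively.

\section{Maps with marked points}\label{sec_maps}

In this section, we prove Theorem~\ref{thm_krylov}. Fix $x=(f,v)\in\mc X_{N,d,n}$. Let $E^+$ be the set of points of $E$ with positive coordinates. For a real grading $\lambda$ of $V$, define a linear form on $\R^{n+1}$ by
\[
\ell_\lambda(\bm m,q)=\sum_i\mu(v_i,\lambda)m_i+\mu(f,\lambda)q .
\]
For $p\in E^+$, formula \eqref{eq_gl} becomes
\[
\mu^p(x,\lambda)=\ell_\lambda(p)-\tr\lambda .
\]
We allow $p$ to be real, defining (semi)stability by this formula; the proof of Proposition~\ref{prop_suffice} is unchanged. If $\lambda$ is scalar, then $\ell_\lambda$ is constant on $E$ and $\mu^p(x,\lambda)=0$.

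For $e_1+\dots+e_s=d$, let $f_{\bm e}(u_1,\dots,u_s)$ be the coefficient of $z^{\bm e}$ in $f(\sum z_lu_l)$. If $f$ and the $u_l$ are homogeneous of weights $c$ and $t_l$, then $f_{\bm e}(u)$ is homogeneous of weight $c+\sum e_lt_l$. So $\mu(f,\lambda)\ge c$ implies
\begin{equation}\label{eq_polar}
\mu(f_{\bm e}(u),\lambda)\ge c+\sum_le_l\,\mu(u_l,\lambda).
\end{equation}
Conversely, if \eqref{eq_polar} holds for all $\bm e$ for one basis $u$ adapted to the filtration, then $\mu(f,\lambda)\ge c$.

For any linear form $\ell(\bm m,q)=\sum a_im_i+cq$, let $\kappa(\ell)$ be the supremum of $\ell$ on $K(x)$.

\begin{lemma}\label{lem_support}
Suppose that $x$ has a Krylov basis.
\begin{enumerate}
\item For every $\lambda$, we have $\kappa(\ell_\lambda)\le\tr\lambda$. The inequality is strict if $\lambda$ is nonscalar and $\ell_\lambda$ is constant on $E$.
\item Suppose $\kappa(\ell)<\infty$. Then
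\[
V_{\ge t}=\bigcap_{s<t}\Span\{\tau(x):\ell(\deg\tau)>s\}
\]
defines a weighted flag $\lambda_\ell$, with $\tr\lambda_\ell=\kappa(\ell)$, $\mu(v_i,\lambda_\ell)\ge a_i$ and $\mu(f,\lambda_\ell)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq_polar} and induction, $\mu(\tau(x),\lambda)\ge\ell_\lambda(\deg\tau)$ for each word $\tau$. For any basis $u_0,\dots,u_N$ of $V$, we have $\sum\mu(u_l,\lambda)\le\tr\lambda$. This gives the inequality. If $\ell_\lambda$ is constant on $E$, then it has the same value $s$ on the degree of every word. The values of words span $V$, so all weights of $\lambda$ are at least $s$. For nonscalar $\lambda$, we get $\tr\lambda>(N+1)s=\kappa(\ell_\lambda)$.

(2) A word with nonzero value can be exchanged into a fixed Krylov basis. So $\ell(\deg\tau)$ is bounded above on such words, and $V_{\ge t}=0$ for large $t$. Also $V_{\geq t}=V$ for very negative $t$. Thus $\lambda_\ell$ is a weighted flag. By definition, $\mu(\tau(x),\lambda_\ell)\ge\ell(\deg\tau)$. Hence $\mu(v_i,\lambda_\ell)\ge a_i$ and $\kappa(\ell)\le\tr\lambda_\ell$.

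Since $V$ is finite-dimensional, each $V_{\geq t}$ is spanned by the $\tau(x)$ with $\ell(\deg\tau)>t-\varepsilon$, for all small $\varepsilon>0$. We can therefore choose a Krylov basis $\tau_0,\dots,\tau_N$ whose values $u_l$ are adapted to the filtration and satisfy $\ell(\deg\tau_l)>\mu(u_l,\lambda_\ell)-\varepsilon$. This gives $\kappa(\ell)\ge\tr\lambda_\ell-(N+1)\varepsilon$. Each $f_{\bm e}(u)$ is the value of a word, so \eqref{eq_polar} holds for this basis with $c-d\varepsilon$ in place of $c$. Hence $\mu(f,\lambda_\ell)\ge c-d\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

We call $\lambda_\ell$ the \emph{Krylov flag} of $\ell$. For rational $\ell$, its subspaces are simply
\[
V_{\ge t}=\Span\{\tau(x):\ell(\deg\tau)\ge t\}.
\]

\begin{prop}\label{prop_polyhedron}
Let $p\in E^+$. Then $x$ is semistable at $p$ if and only if $p\in K(x)$, and stable at $p$ if and only if $p$ is interior to $K(x)$ in $E$.

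Moreover, there is a finite set $\mc F$ of rational linear forms, nonconstant on $E$ and depending only on $N,d,n$, with the following property. If $x$ has a Krylov basis, then each of these is equivalent to semistability at $p$:
\begin{itemize}
\item $\ell(p)\le\kappa(\ell)$ for all $\ell\in\mc F$;
\item $\mu^p(x,\lambda_\ell)\le0$ for all $\ell\in\mc F$ with $\kappa(\ell)<\infty$ and $\lambda_\ell$ nonscalar.
\end{itemize}
With strict inequalities, each is equivalent to stability at $p$.
\end{prop}

\begin{proof}
Suppose first that $K(x)=\emptyset$, so the values of words span a proper subspace $H$. Let $\lambda$ have weight $0$ on $H$ and weight $-1$ on a complement. Since $H$ has a basis of values of words, it is closed under all $f_{\bm e}$. By \eqref{eq_polar}, $\mu(f,\lambda)\ge0$. Also $\mu(v_i,\lambda)=0$. So $\mu^p(x,\lambda)\ge-\tr\lambda>0$, and $x$ is unstable.

Now let $K(x)\neq\emptyset$. Lemma~\ref{lem_support} gives
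\begin{align}
\mu^p(x,\lambda)&\le\ell_\lambda(p)-\kappa(\ell_\lambda),\label{eq_upper}\\
\mu^p(x,\lambda_\ell)&\ge\ell(p)-\kappa(\ell)\qquad\text{if }\kappa(\ell)<\infty.\label{eq_lower}
\end{align}
Since $p$ has positive coordinates, equality in \eqref{eq_lower} forces $\ell_{\lambda_\ell}=\ell$. It follows that if $\ell$ is nonconstant on $E$ and $\ell(p)\ge\kappa(\ell)$, then $\lambda_\ell$ is nonscalar.

If $p\in K(x)$, then \eqref{eq_upper} shows that $x$ is semistable. If $p$ is interior and $\lambda$ is nonscalar, then $\mu^p(x,\lambda)<0$. This follows from \eqref{eq_upper} when $\ell_\lambda$ is nonconstant on $E$, and from the strict case of Lemma~\ref{lem_support}(1) otherwise.

If $p$ is not interior, choose $\ell$ nonconstant on $E$ with $\ell(p)\ge\kappa(\ell)$, the inequality being strict if $p\notin K(x)$. By \eqref{eq_lower} and Proposition~\ref{prop_suffice}, the point $x$ is not stable, and it is unstable if $p\notin K(x)$.

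Up to scaling, rigid flags lie in finitely many conjugacy classes, independent of $f$. Fix a rational normalization for each class. Then the coefficients of $\ell_\lambda$, for rigid $\lambda$, lie in a fixed finite set. Let $\mc F$ consist of the forms with such coefficients that are nonconstant on $E$. If $x$ is not stable, some rigid $\lambda$ has $\mu^p(x,\lambda)\ge0$, with strict inequality if $x$ is unstable. By Lemma~\ref{lem_support}(1), the form $\ell=\ell_\lambda$ lies in $\mc F$, and
\[
\mu^p(x,\lambda_\ell)\ge\ell(p)-\kappa(\ell)\ge\mu^p(x,\lambda).
\]
So both lists of inequalities are sufficient. They are necessary by what we have already shown.
\end{proof}

In particular, $K(x)$ agrees with a rational polyhedron inside $E^+$. We now find its facets.

\begin{defn}\label{def_essential}
Suppose that $x$ has a Krylov basis. Let $\ell$ be rational and nonconstant on $E$, with $\kappa(\ell)<\infty$ and $\ell_{\lambda_\ell}=\ell$. Let $x_0$ be the limit of $x$ under $\lambda_\ell$. Two words are \emph{linked} if they belong to a common minimal set of words whose values at $x_0$ are linearly dependent. The flag $\lambda_\ell$ is \emph{essential} if the differences $\deg\tau-\deg\tau'$ of linked words span a space of dimension $n-1$. We identify essential flags that differ by positive scaling and adding scalars.
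\end{defn}

\begin{prop}\label{prop_facets}
Suppose $K(x)$ has nonempty interior in $E$. Then
\[
\lambda_\ell\mapsto K(x)\cap\{\ell=\kappa(\ell)\}
\]
is a bijection from the essential flags to the facets of $K(x)$ that meet $E^+$.
\end{prop}

\begin{proof}
Let $\ell$ be rational and nonconstant on $E$, with $\kappa(\ell)<\infty$, and let $F=K(x)\cap\{\ell=\kappa(\ell)\}$. If $p\in F\cap E^+$, then $x$ is semistable at $p$. So \eqref{eq_lower} is an equality. Hence $\mu^p(x,\lambda_\ell)=0$ and $\ell_{\lambda_\ell}=\ell$.

Assume from now on that $\ell_{\lambda_\ell}=\ell$. By induction, $\tau(x_0)$ is the component of $\tau(x)$ of weight $\ell(\deg\tau)$. By the definition of $\lambda_\ell$, these components span $V$. A Krylov basis $\mc B$ for $x_0$ is also one for $x$, and $\ell(\deg\mc B)=\tr\lambda_\ell=\kappa(\ell)$. So $\emptyset\ne K(x_0)\subseteq F$.

Each symbol $i$ has nonzero value at $x_0$. So does some word that applies $f$, because $\ini_{\lambda_\ell} f\ne0$. Each of these words extends to a Krylov basis for $x_0$. Averaging the degrees of these bases shows that $F$ meets $E^+$.

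At a rational $p\in F\cap E^+$, the limit $x_0$ is semistable, so $p\in K(x_0)$ by Proposition~\ref{prop_polyhedron}. Such points are dense in $F\cap E^+$. Thus $F$ and $K(x_0)$ have the same affine span. Any two Krylov bases for $x_0$ are joined by a sequence of single exchanges, and two distinct words can be exchanged in some basis if and only if they are linked. So the direction space of $F$ is spanned by the differences of degrees of linked words.

Since $\dim E=n$, the face $F$ is a facet exactly when $\lambda_\ell$ is essential. A facet determines $\ell$ up to positive scaling and forms constant on $E$. These changes correspond to scaling $\lambda_\ell$ and adding scalars to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_krylov}]
Part (a) and the finite list in (b) are Proposition~\ref{prop_polyhedron}. If $x$ is stable at some point of $E^+$, then the facets of $K(x)$ meeting $E^+$ give the irredundant description of $K(x)\cap E^+$. For an essential flag, $\mu^p(x,\lambda_\ell)=\ell(p)-\kappa(\ell)$. So the rest of (b) follows from Proposition~\ref{prop_facets}.

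In (c) we have $d\ge2$. Shift a nonscalar $\lambda$ so that $\mu(f,\lambda)=0$, and let $t$ be its largest weight. If $t>0$, then $f(V_{\ge t})\subseteq V_{\ge dt}=0$, which is impossible for a morphism. So all weights are at most $0$, and $\tr\lambda<0$. By \eqref{eq_gl}, $\mu^\shL(x,\lambda)\le0$. Equality forces $|\bm m|=(d-1)q$ and $\ell_\lambda=0$. In that case all values of words lie in $V_{\ge0}\ne V$, so there is no Krylov basis. Conversely, if $|\bm m|=(d-1)q$ and there is no Krylov basis, then the flag at the start of the proof of Proposition~\ref{prop_polyhedron} has $\mu^\shL(x,\lambda)\ge0$.
\end{proof}

\begin{example}\label{ex_linear}
Let $d=1$, write $f=T$, and normalize $|\bm m|=N+1$. Put
\[
H_S=\Span\{T^jv_i:i\in S,\ j\ge0\}.
\]
By Proposition~\ref{prop_classify}, we may normalize rigid flags to have weights in $\{0,\dots,N\}$ and $\mu(T,\lambda)\in\{0,\pm1\}$. So $(T,v)$ is semistable if and only if $m(S)\le\dim H_S$ for all $S\subseteq[n]$, and
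\[
\sum_ia_im_i+cq\le\max_{\mc B}\sum_{T^jv_i\in\mc B}(a_i+cj)\qquad\text{for all }\bm a\in\{0,\dots,N\}^n .
\]
Here $\mc B$ runs over Krylov bases, and we take $c=-1$, and also $c=1$ if $T$ is nilpotent. When $c\ne0$, the rank condition in Definition~\ref{def_essential} says that a graph on $[n]$ is connected. This graph joins $i$ to $i'$ whenever some $T^jv_i$ is linked to some $T^{j'}v_{i'}$.
\end{example}

\begin{remark}\label{rem_algorithm}
Fix $c$ in Example~\ref{ex_linear}. By Cayley--Hamilton, only exponents $j\le N$ matter. Up to a constant, the right side is $\sum_{t=-N}^{2N}\dim V_{\ge t}(\bm a)$. This is submodular in $\bm a$, because $V_{\ge t}(\bm a\vee\bm a')$ is the sum of $V_{\geq t}(\bm a)$ and $V_{\geq t}(\bm a')$, while $V_{\ge t}(\bm a\wedge\bm a')$ lies in their intersection. The same holds for $\dim H_S$. Submodular functions on the order ideals of a finite poset can be minimized in strongly polynomial time \cite{Sch}, and $\{0,\dots,N\}^n$ is the lattice of ideals of a poset of size $nN$. So semistability can be decided with a number of arithmetic operations in $k$ and $\Q$ that is polynomial in $N$ and $n$. The same is true of stability; to exclude $S=\emptyset,[n]$, fix one index in $S$ and one outside it.
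\end{remark}

\section{Application: nonemptiness and walls}\label{sec_app}

Let $K_{\mathrm{gen}}\subset E$ be the closed convex hull of the degrees of all sets of $N+1$ distinct words. It contains every $K(x)$. Call a set of words \emph{closed} if it contains all subwords of its members. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\R^n$.

\begin{lemma}\label{lem_generic}
For general $x$, we have $K(x)=K_{\mathrm{gen}}$. This set is the convex hull of the degrees of the closed sets of size $N+1$, plus the cone generated by the vectors $((d-1)\epsilon_i,1)$.
\end{lemma}

\begin{proof}
There are finitely many closed sets $\mc B$ of size $N+1$, and each is a Krylov basis for some $x$. To see this, give $V$ a basis $(u_\tau)_{\tau\in\mc B}$. Put $v_i=u_i$ for the symbols $i\in\mc B$. If $\tau\in\mc B$ is a multiset $\{\tau_1,\dots,\tau_d\}$, let the $u_\tau$-coordinate of $f(\sum z_\sigma u_\sigma)$ be $z_{\tau_1}\cdots z_{\tau_d}$. Let the other coordinates be zero. By induction, $\tau$ has value $u_\tau$. (Choose the remaining $v_i$ freely, and also $f$ if $\mc B$ consists of symbols.)

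So for general $x$, every closed set of size $N+1$ is a Krylov basis, and $f$ is a morphism. The iterates $f^s(v_i)$ are then nonzero values of words. Exchanging them into a fixed Krylov basis and letting $s\to\infty$ shows that $((d-1)\epsilon_i,1)$ is a recession direction of $K(x)$.

If a set of $N+1$ words is not closed, replace a member by one of its missing subwords. The degree drops by a vector $(\bm\delta,j)$ with $\delta_i\ge0$, $j>0$ and $|\bm\delta|=(d-1)j$. Such a vector lies in the cone above. After finitely many replacements we reach a closed set. Thus $K_{\mathrm{gen}}$ lies in the stated sum, which lies in $K(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_nonempty}]
When $|\bm m|>(d-1)q$, Theorem~\ref{thm_krylov} and Lemma~\ref{lem_generic} show that semistable points exist if and only if $p(\shL)\in K_{\mathrm{gen}}$. Stable points exist if and only if $p(\shL)$ is interior.

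(a) The closed sets are $\{T^jv_i:j<\delta_i\}$, of degree $(\bm\delta,\sum\binom{\delta_i}2)$. On $|\bm m|=N+1$, the function $q_0$ is convex, is affine on the slice of each unit lattice cube, and equals $\sum\binom{\delta_i}2$ at nonnegative lattice points. These slices have integral vertices. Hence
\[
K_{\mathrm{gen}}=\{(\bm m,q)\in E:\text{all }m_i\ge0,\ q\ge q_0(\bm m)\}.
\]

(b) The set $K_{\mathrm{gen}}$ is convex, full-dimensional in $E$, and invariant under permutations of $[n]$. By averaging, it meets the line $m_1=\dots=m_n$ in the ray $q\ge j_0$, and its interior meets this line in the ray $q>j_0$. On $E$, the ratio $q/|\bm m|=q/(N+1+(d-1)q)$ increases with $q$. This proves the claim when $|\bm m|>(d-1)q$. Otherwise the stated inequality is strict, and a general point is stable by Theorem~\ref{thm_krylov}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_walls}]
Put $p=(\bm m,q)$. Given data as in (ii), consider the \emph{graded points} $x_0=(T,v)$, for which
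\[
V=V_0\oplus\dots\oplus V_\gamma,\qquad \dim V_t=r_t,\qquad TV_t\subseteq V_{t+1},\qquad v_i\in V_{a_i}.
\]
The degree of each Krylov basis of a graded point satisfies the equation in (ii). Also, by induction on $t$, we have $\dim(H_S\cap V_t)\le\rho_t(S)$. For a fixed $S$, equality can be attained for all $t$ by choosing $T|_{V_{t-1}}$ and the points of $V_t$ in turn. So equality holds for all $S$ and $t$ at a general graded point.

Suppose that $x$ is semistable but not stable. Then \eqref{eq_wei} is an equality for some flag of Type I, II, or III. For Type I, this says that $m(S)=\dim H_1$, where $S=\{i:v_i\in H_1\}$. With Corollary~\ref{cor_nonempty}, this gives (i). For Types II and III, the limit $x_0$ is semistable, and it is a graded point after shifting and possibly reversing the grading. A Krylov basis of $x_0$ has at most $\dim H_S$ members $T^jv_i$ with $i\in S$. Since $p\in K(x_0)$, we get (ii).

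Conversely, assume (i). Write $V=V'\oplus V''$, with $\dim V'=m(S)$. Let $x$ be the direct sum of a general linear map on $V'$ with general points marked by $S$, and a general linear map on $V''$ with general points marked by $[n]\smallsetminus S$. Every closed set of size $N+1$ with $\delta(S)=m(S)$ is a Krylov basis, and $(0,\dots,0,1)$ is a recession direction of $K(x)$. The vector $\bm m$ is a convex combination of such vectors $\bm\delta$ in a single unit cube. As $q_0$ is affine there, $p\in K(x)$. But $K(x)$ lies in the hyperplane $m(S)=\dim V'$. So $x$ is semistable and not stable.

Assume (ii), and let $x_0$ be a general graded point. Then $m(S)\le\dim H_S$ for all $S$. This says that $\bm m$ lies in the base polytope of the polymatroid $S\mapsto\dim H_S$, which has rank $N+1$. By Edmonds' theorem \cite{Edm}, each vertex of this polytope comes from an ordering of $[n]$, and its coordinates are the successive increments of $\dim H_S$. Choosing words greedily in that order gives a Krylov basis with these multiplicities. So $(\bm m,q')\in K(x_0)$ for some $q'$. Since $K(x_0)$ lies in the hyperplane of (ii), we have $q'=q$, and $K(x_0)$ has empty interior. So $x_0$ is semistable and not stable.
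\end{proof}

\begin{example}
Take two marked points and the sheaf $\shO(q,m,m)$. If $N$ is odd, then (i) shows that there are strictly semistable points whenever there are semistable ones.

Let $N$ be even, so that (i) never holds. In (ii) we may take $\bm a=(0,a)$. The inequality for $S=\{1,2\}$ forces $(r_t)$ to consist of $a$ ones, then $b\ge0$ twos, then ones. The remaining inequalities say that $a+b\le N/2$. Put $s=N+1-2b$ and $s'=s-2a$. The equation in (ii) becomes
\[
2(N+1)\,q/m=N^2-1+ss'.
\]
So the stable and semistable loci differ exactly when $2(N+1)q/m-N^2+1$ is a product of two odd positive integers, each at most $N+1$.
\end{example}

\end{document}
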